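\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Balls, Shells, and Bareket's Conjecture]{Balls, Shells, and the Sharp Threshold in Bareket's Conjecture in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We maximize the first Robin eigenvalue with negative parameter $\alpha$ among Lipschitz domains in $\R^n$ having the volume of the unit ball. When $n$ is large and $|\alpha|$ is at most a fixed multiple of $\sqrt n$, we show that the maximizers are balls or spherical shells. As a consequence, we find the exact range of validity of Bareket's conjecture in high dimensions. The ball is a maximizer if and only if $|\alpha|\leq\beta_n$, where $\beta_n=\log n+\frac12\log\log n+\frac12\log(2e)+o(1)$, and spherical shells take over at that value.
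\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $\Omega\subseteq\R^n$, let $\lambda_1(\Omega;\alpha)$ denote the lowest eigenvalue of the Robin problem
\[
\begin{array}{rclcc}
-\Delta u&=&\lambda u&\text{in}&\Omega,\\
\frac{\partial u}{\partial\nu}+\alpha u&=&0&\text{on}&\partial\Omega.
\end{array}
\]
When $\alpha>0$, symmetrization works much as it does for Dirichlet problems. Bossel \cite{Bossel} and Daners \cite{Daners} showed that the ball minimizes $\lambda_1$ among domains of given volume. Alvino, Nitsch, and Trombetti \cite{ANT} obtained comparison principles of Talenti type, and Langford \cite{Langford} obtained comparison principles on shells, balls, and cylinders. Langford ends his paper by asking what can be said when $\alpha<0$, and he points to the eigenvalue problem as evidence that the answer is subtle.

For $\alpha<0$, Bareket \cite{Bareket} conjectured in 1977 that the disk \emph{maximizes} $\lambda_1$ among planar domains of given area. Her name is now attached to the same statement in every dimension. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} proved the planar statement for small $|\alpha|$, and they showed that in every dimension a spherical shell beats the ball when $|\alpha|$ is large. Antunes, Freitas, and Krej\v{c}i\v{r}\'{\i}k \cite{AFK} then conjectured that the ball is the maximizer up to a critical parameter, and that beyond it the maximizer is a spherical shell.

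We recall the results closest to ours. In the plane, Dai, Sun, and Zhang \cite{DSZ} recently found the critical parameter by a computer-assisted argument. For $n\geq3$, the ball is known to be a local maximizer \cite{FNT}, and to be the maximizer among convex domains when $|\alpha|$ is small \cite{GKP}. If surface area is prescribed instead of volume, the ball is optimal for every $\alpha<0$. This was proved for convex domains in \cite{BFNT} and in general by Zhao \cite{Zhao}. None of these results locates the transition from balls to shells in a dimension $n\geq3$. In this paper we locate it in all large dimensions, and we show that shells are the maximizers on a long interval beyond it.

Write $B_r=\{x\in\R^n:|x|<r\}$. For $0<a<b$ write
\[
A(a,b)=\{x\in\R^n:a<|x|<b\},
\]
and put $A(0,b)=B_b$. A \emph{spherical shell} is a translate of some $A(a,b)$ with $a>0$. By scaling, we lose nothing in assuming $|\Omega|=|B_1|$. Our first main result is a comparison principle which makes no assumption on the topology or convexity of $\Omega$.

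\begin{theorem}[Comparison with Balls and Shells]\label{Th:compare}
There are absolute constants $\delta>0$ and $n_0$ with the following property. Say $n\geq n_0$ and $-\delta\sqrt n\leq\alpha<0$, and let $\Omega\subseteq\R^n$ be a bounded Lipschitz domain with $|\Omega|=|B_1|$. If $\Omega$ is neither a ball nor a spherical shell, then there is a ball or spherical shell $A$ with $|A|=|\Omega|$ and
\[
\lambda_1(\Omega;\alpha)<\lambda_1(A;\alpha).
\]
\end{theorem}

The transition occurs near $|\alpha|=\log n$, well inside this range. Our second main result therefore decides Bareket's conjecture for every negative parameter.

\begin{theorem}[Sharp Threshold]\label{Th:threshold}
For all sufficiently large $n$ there is a number
\[
\beta_n=\log n+\tfrac12\log\log n+\tfrac12\log(2e)+o(1)
\]
such that the following statements hold for the problem of maximizing $\lambda_1(\Omega;\alpha)$ among bounded Lipschitz domains with $|\Omega|=|B_1|$.
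\begin{enumerate}
\item If $-\beta_n<\alpha<0$, the ball is the only maximizer.
\item If $\alpha=-\beta_n$, the ball and at least one spherical shell are maximizers. Every maximizer other than the ball is a shell with inner radius $(1+o(1))/\sqrt{2\log n}$.
\item If $\alpha<-\beta_n$, the ball is not a maximizer. If in addition $\alpha\geq-\delta\sqrt n$, then maximizers exist and all of them are spherical shells.
\end{enumerate}
\end{theorem}

These theorems do not prove the full conjecture of \cite{AFK}. We do not treat low dimensions, and we do not identify the maximizers when $\alpha<-\delta\sqrt n$.

The proof of Theorem \ref{Th:compare} has three parts. First, an adaptation of Zhao's argument shows that a serious competitor is exponentially close to a ball in measure. This does not end the matter, since the optimal shell is itself exponentially close to a ball. Second, we treat the outer boundary with a radial trial function. As in the cap symmetrization of \cite{Langford}, we slice the domain by spheres and compare the slices with spherical caps. A dual form of Fuglede's argument \cite{Fuglede} handles a very thin layer where that comparison is too weak. Third, we treat holes of arbitrary shape with parallel coordinates, in the tradition of \cite{PW}, \cite{FK}, and \cite{DSZ}. This needs an upper bound for the volume of parallel sets. We obtain one by passing to a subset that expands slowly, an idea borrowed from Pl\"unnecke's inequality (see \cite{Petridis}), and then applying McCann's displacement concavity \cite{McCann}.

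Section 2 contains facts about radial solutions, the geometric results we quote, and the analysis of holes. Section 3 contains the proofs of both theorems.

\section{Background}

We write $P$ for perimeter, $\partial^*$ for the reduced boundary, $\omega_n=|B_1|$, and $r=|x|$. Standard facts about sets of finite perimeter may be found in \cite{Maggi}. The letter $C$ denotes absolute constants.

\subsection{Robin Problems and Radial Solutions.}\label{Sub:radial}
Dilation gives
\[
\lambda_1(k\Omega;\alpha/k)=k^{-2}\lambda_1(\Omega;\alpha),
\]
so we may normalize a negative eigenvalue to equal $-1$. Define
\[
\St(\Omega)=\min_{f\in H^1(\Omega)}\frac{\int_\Omega(|\nabla f|^2+f^2)\,dx}{\int_{\partial\Omega}f^2\,dS}.
\]
For $\sigma>0$, the numbers $\lambda_1(\Omega;-\sigma)+1$ and $\St(\Omega)-\sigma$ have the same sign. Taking $f=1$ gives
\begin{equation}\label{eq:const}
\St(\Omega)P(\Omega)\leq|\Omega|.
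\end{equation}

Let $\sigma=\St(A(a,b))$. The minimizer is a positive radial solution $U$ of $\Delta U=U$, and $X=U'/U$ satisfies
\begin{equation}\label{eq:riccati}
X'=1-X^2-\frac{n-1}{r}X,\qquad X(b)=\sigma,\qquad X(a)=-\sigma\ \text{ if }a>0.
\end{equation}
It follows that
\begin{equation}\label{eq:ident}
(r^{n-1}X)'=r^{n-1}(1-X^2),\qquad(r^{n-1}U^2X')'=(n-1)r^{n-3}U^2X.
\end{equation}
Since $r^{n-1}U'$ increases, $X$ has a unique zero $c\in[a,b)$, with $c=0$ for a ball. We normalize $U(c)=1$. By \eqref{eq:riccati}, $0<X<1$ on $(c,b]$, so $\sigma<1$. The second identity in \eqref{eq:ident} gives $X'>0$ on $(c,b]$, and \eqref{eq:riccati} gives $X'\geq1-\sigma^2$ on $(a,c)$. Thus $|X|<\sigma$ on $(a,b)$, and
\begin{equation}\label{eq:flux}
c-a\leq\frac{\sigma}{1-\sigma^2},\qquad(1-\sigma^2)(r^n-c^n)\leq nr^{n-1}X(r)\leq r^n-c^n\quad(c\leq r\leq b).
\end{equation}
For balls, $U$ and $X$ do not depend on $b$, and we call them $U_0$ and $X_0$. The function $\St(B_b)=X_0(b)$ increases from $0$ to $1$. The radius $R$ with $\St(B_R)=\sigma$ satisfies
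\begin{equation}\label{eq:R}
n\sigma\leq R\leq\frac{n\sigma}{1-\sigma^2}.
\end{equation}

\subsection{Geometric Tools.}
The first result we quote is \cite[(2.2) and Proposition 2.4]{Zhao}. It rests on Akman's Brunn--Minkowski inequality for $p$-capacity \cite{Akman}.

\begin{theorem}[Minimizing Hull]\label{Th:hull}
Every bounded Lipschitz domain $\Omega$ is contained in a bounded open set $E$ such that $P(E)\leq P(G)$ for all bounded $G\supseteq\Omega$, and such that the following holds. If $P(E)=P(B_\rho)$ and $d=\dist(\cdot,\R^n\setminus E)$, then
\[
P(\{d>t\})\leq n\omega_n(\rho-t)_+^{n-1},\qquad t\geq0.
\]
\end{theorem}

The next result is \cite[Theorem 1.1]{FMP}. We need the fact that its constant is polynomial in $n$.

\begin{theorem}[Quantitative Isoperimetry]\label{Th:FMP}
If $|G|=|B_r|$ and $P(G)\leq(1+\varepsilon)P(B_r)$, then some translate $B$ of $B_r$ satisfies $|G\triangle B|\leq181\,n^9\sqrt\varepsilon\,|G|$.
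\end{theorem}

The following is due to McCann \cite{McCann} when $p=2$. For general $p$, see \cite[Proposition 9.3.9]{AGS}.

\begin{theorem}[Displacement Concavity]\label{Th:displ}
Let $2\leq p<\infty$, and let $\mu_s$, $0\leq s\leq1$, be the $W_p$-geodesic joining two compactly supported densities of equal mass. Then $\int\mu_s^{1-1/n}\,dx$ is concave in $s$.
\end{theorem}

We also use two facts about spheres.

\begin{lemma}\label{Lem:sphere}
Say $n\geq9$.
\begin{enumerate}
\item[(a)] If $0<\varrho<r$ and $D\subseteq\partial B_r$ has $\Hn(D)\leq\omega_{n-1}\varrho^{n-1}$, then the perimeter of $D$ in $\partial B_r$ is at least $(n-1)\sqrt{\varrho^{-2}-r^{-2}}\,\Hn(D)$.
\item[(b)] If $g$ is bounded with mean zero on $\Sph$ and $-\Delta_{\mathbb S}\psi=g$, then $\psi\in C^1$ and $\|\nabla_{\mathbb S}\psi\|_\infty\leq\|g\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the spherical isoperimetric inequality lets us assume that $D$ is a cap, necessarily of angular radius $\phi<\pi/2$. Its area lies between $\omega_{n-1}(r\sin\phi)^{n-1}$ and this number divided by $\cos\phi$. Hence $r\sin\phi\leq\varrho$, and the ratio of perimeter to area is at least $(n-1)\cos\phi/(r\sin\phi)$.

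For (b), elliptic regularity gives $\psi\in W^{2,p}$ for all finite $p$. The heat semigroup $T_s$ of the sphere satisfies $\|\nabla T_sg\|_\infty\leq(2s)^{-1/2}\|g\|_\infty$ and $\|\nabla T_sg\|_\infty\leq e^{-(n-2)s}\|\nabla g\|_\infty$; see \cite{BGL}. So $\|\nabla T_sg\|_\infty\leq s^{-1/2}e^{-(n-2)s/2}\|g\|_\infty$. Integrating in $s$ gives the bound $\sqrt{2\pi/(n-2)}\,\|g\|_\infty$.
\end{proof}

\subsection{Parallel Sets and Holes.}
For $h>0$ put $J_h(G)=P(G)-h|G|$. Let $\mathcal C(h)$ be the class of bounded sets $G$ such that $J_h(G)\leq J_h(G')$ for all $G'\subseteq G$. Let $\overline G$ be the support of the measure $\chi_G\,dx$, and put $G_t=\overline G+B_t$.

\begin{lemma}[Volume of Parallel Sets]\label{Lem:parallel}
Say $h\geq n/a$ and $G\in\mathcal C(h)$, with $0<|G|\leq|B_a|$. For $t>0$ put
\[
K_0=(1+t/a)^n,\qquad K_1=\exp\int_0^t\min\{h,n/\tau\}\,d\tau.
\]
Then
\[
|G_t|\leq K_0|G|+tK_1\Big(P(G)-\frac na|G|\Big).
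\]
\end{lemma}

\begin{proof}
{\bf Step 1: Growth of Parallel Sets.} Let $x\in\overline G$ and $m(s)=|G\cap(x+B_s)|$. Comparing $G$ with $G\setminus(x+B_s)$ gives $P(G\cap(x+B_s))\leq2m'+hm$ for a.e.\ $s$. The isoperimetric inequality then bounds $m(s)/s^n$ from below for small $s$. By Lebesgue's theorem, $|\overline G|=|G|$.

If $G^1\in\mathcal C(h)$, submodularity of perimeter gives
\[
J_h(G'\cup G^1)\leq J_h(G')+J_h(G^1)-J_h(G'\cap G^1)\leq J_h(G')
\]
for every bounded $G'$. By iteration and lower semicontinuity, $\mathcal C(h)$ is closed under bounded countable unions. Now $G_\tau$ is a countable union of balls of radius $\tau$, and each of these lies in $\mathcal C(n/\tau)$. Up to a null set, $G_\tau$ is also the union of the translates $G+z$, where $z$ runs through a countable dense subset of $B_\tau$. Indeed, if $N$ is the part of $G_\tau$ outside this union, then $|N\cap(G+z)|=0$ for all $z\in B_\tau$ by continuity, and integrating in $z$ gives $|N|=0$. Therefore $G_\tau\in\mathcal C(\min\{h,n/\tau\})$, and also $J_h(G_\tau)\leq J_h(G)$.

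By the coarea formula, the $\tau$-derivative of the volume of a parallel set is its perimeter. Gronwall's inequality now yields
\begin{equation}\label{eq:first}
|G_\tau|\leq|G|+\tau P(G)+O(\tau^2)\qquad\text{as }\tau\to0,
\end{equation}
and, for every compact $G'\subseteq\overline G$,
\begin{equation}\label{eq:hall1}
|G_t|-|G'+B_t|\leq K_1(|G|-|G'|).
\end{equation}
Since $|G'|\leq|B_a|$, the Brunn--Minkowski inequality gives
\begin{equation}\label{eq:hall2}
|G'+B_t|\geq K_0|G'|.
\end{equation}

{\bf Step 2: A Transport Plan.} Note that $K_0\leq K_1$. We claim there is a density $\mu$ on $G_t$ with $1/K_1\leq\mu\leq1/K_0$ onto which $\chi_G\,dx$ can be transported with all displacements at most $t$.

The densities obeying these bounds form a convex weak-$*$ compact set of measures on $\overline G+\overline{B_t}$. So do the measures reachable by such a transport. If the two sets were disjoint, the Hahn--Banach theorem would give a continuous function $g$ with
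\[
\int_G\hat g\,dx<\int_{G_t}\Big(\frac{g_+}{K_1}-\frac{g_-}{K_0}\Big)dx,\qquad\text{where }\hat g(x)=\max_{|y-x|\leq t}g(y).
\]
For $G'=\{x\in\overline G:\hat g\leq s\}$ we have $G'+B_t\subseteq\{g\leq s\}$. Integrating \eqref{eq:hall1} over $s>0$ gives $\int g_+\leq K_1\int\hat g_+$. Integrating \eqref{eq:hall2} over $s<0$ gives $\int g_-\geq K_0\int\hat g_-$. This contradiction proves the claim.

{\bf Step 3: Concavity.} Let $\mu_s$ be the $W_p$-geodesic from $\chi_G$ to $\mu$. By Step 2, the optimal plan has cost at most $|G|t^p$. So for $t'>t$, the mass of $\mu_s$ outside $G_{st'}$ is at most $|G|(t/t')^p$. All of these densities are supported in one fixed ball. We apply Theorem \ref{Th:displ} and H\"older's inequality, and then let $p\to\infty$ and $t'\to t$, to get
\[
(1-s)|G|+s\int\mu^{1-1/n}\,dx\leq|G|^{1-1/n}|G_{st}|^{1/n}.
\]
Letting $s\to0$ and using \eqref{eq:first} shows that $\int\mu^{1-1/n}\,dx\leq|G|+tP(G)/n$. Finally, for $K_0\leq K\leq K_1$ we have $K-K_0\leq nK_1(K^{1/n}-K_0^{1/n})$. Take $K=1/\mu$, multiply by $\mu$, and integrate over $G_t$.
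\end{proof}

Our next result supplies a trial function near a hole $F$ of arbitrary shape. When $F=B_a$, the function equal to $U$ on $A(a,c)$ and to $1$ beyond gives equality.

\begin{proposition}[Holes of Given Volume]\label{Prop:hole}
Say $n\geq9$, $\sigma=\St(A(a,b))\leq1/8$, and $0<a\leq2n\sigma$. Let $U$ and $c$ be as in Section \ref{Sub:radial}. For every bounded set $F$ of finite perimeter with $|F|=|B_a|$, there is a Lipschitz function $v$ with $1\leq v\leq U(a)$ and
\[
\int_{\R^n\setminus F}(|\nabla v|^2+v^2-1)\,dx-\sigma\int_{\partial^*F}v^2\,dS\leq-|A(a,c)|.
\]
\end{proposition}

\begin{proof}
For $0\leq t\leq w=c-a$ put
\[
u(t)=U(a+t),\quad y(t)=-X(a+t),\quad j(t)=(1+t/a)^{n-1},\quad g=u^2(1+y^2)-1.
\]
Then $g(w)=0$ and $(yj)'=-(1-y^2)j$. Thus $0\leq y\leq\sigma/j$, and $V=\int_0^wj\,dt$ is at most $\sigma/(1-\sigma^2)$. Note that $|A(a,c)|=\frac naV|B_a|$.

Put $h=\frac{11}{10}\cdot\frac na$, and let $G$ minimize $J_h$ among subsets of $F$, so that $G\in\mathcal C(h)$. Define $v=u(\min\{\dist(\cdot,\overline G),w\})$, with $v=1$ if $|G|=0$. Write $e=|\nabla v|^2+v^2-1$ and $D=F\setminus G$. Comparing $G$ with $F$ and with $F\cap G_t$ gives $P(F)\geq P(G)+h|D|$ and
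\[
P(F;G_t)+\Hn(D\cap\partial G_t)\geq P(G)+h|D\cap G_t|\qquad\text{for a.e. }t.
\]
Multiply the last inequality by $-(u^2)'$, integrate over $(0,w)$, and add the previous one. The result is
\[
\int_{\partial^*F}v^2\,dS\geq U(a)^2P(G)+\int_D(hv^2-2v|\nabla v|)\,dx.
\]
Since $v\geq1$, $\sigma n/a\geq1/2$, and $\sigma\leq1/8$,
\[
e+\sigma hv^2-2\sigma v|\nabla v|\geq(1-\sigma^2+\sigma h)v^2-1\geq\sigma h-\sigma^2\geq\frac naV.
\]
Hence
\[
\int_{\R^n\setminus F}e\,dx-\sigma\int_{\partial^*F}v^2\,dS\leq\int_{\R^n\setminus G}e\,dx-\sigma U(a)^2P(G)-\frac naV|D|,
\]
and it suffices to prove, when $|G|>0$, that
\begin{equation}\label{eq:Gclaim}
\int_0^w(-g')(|G_t|-|G|)\,dt-\sigma U(a)^2P(G)\leq-\frac naV|G|.
\end{equation}

By \eqref{eq:riccati}, $-g'=2u^2y\big(2+\frac{n-1}{a+t}y\big)\geq0$. Equality holds in \eqref{eq:Gclaim} for $G=B_a$, because $\int_{A(a,c)}(U'^2+U^2)\,dx=\sigma U(a)^2P(B_a)$. Also $P(G)\geq\frac na|G|$ by the isoperimetric inequality. So by Lemma \ref{Lem:parallel}, inequality \eqref{eq:Gclaim} follows from
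\[
\int_0^w(-g')\,tK_1\,dt\leq\sigma U(a)^2.
\]
To check this, note that $\min\{h,n/\tau\}\leq\frac52\cdot\frac{n-1}{a+\tau}$, so $K_1\leq j^{5/2}$. Moreover $tj(t)^{1/2}\leq tj(t/2)\leq2V$, and $\frac{(n-1)t}{a+t}\leq\log j\leq j^{1/2}$. The integral is therefore at most
\[
U(a)^2\int_0^w\Big(4\sigma tj^{3/2}+2\sigma^2\frac{(n-1)t}{a+t}j^{1/2}\Big)dt\leq U(a)^2(8\sigma V^2+2\sigma^2V)\leq\sigma U(a)^2.\qedhere
\]
\end{proof}

\section{Proofs of Main Results}

In this section $\delta$ is a small absolute constant and $n$ is large. The symbol $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$, uniformly in all other data.

\begin{proof}[Proof of Theorem \ref{Th:compare}] We proceed in seven steps.

{\bf Step 1: Scaling.} Write $\lambda_1(\Omega;\alpha)=-k^2$ and replace $\Omega$ by $k\Omega$. Then $|\Omega|=|B_k|$, and $\sigma_0=\St(\Omega)$ equals $|\alpha|/k$. By \eqref{eq:const} and the isoperimetric inequality, $\sigma_0\leq k/n$. Hence
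\begin{equation}\label{eq:small}
\sigma_0^2\leq|\alpha|/n\leq\delta n^{-1/2}.
\end{equation}
We must show that either $\Omega$ is a ball or shell, or some ball or shell $A$ of the same volume has $\St(A)>\sigma_0$. Let $\St(B_R)=\sigma_0$. If $k>R$, we may take $A=B_k$. So we assume $|\Omega|\leq|B_R|$.

{\bf Step 2: Closeness to a Ball.} This step adapts the proof of \cite[Theorem 1.1]{Zhao}. Take $E$, $\rho$, and $d$ from Theorem \ref{Th:hull}. Put $t_1=R/\sqrt n$ and
\[
u(t)=\frac{U_0(R-\min\{t,t_1\})}{U_0(R)},\qquad K=u'^2+u^2,\qquad f=u(d).
\]
By \eqref{eq:R} and \eqref{eq:small}, $m=u(t_1)$ satisfies $m\geq e^{-\sigma_0t_1}\geq e^{-2\delta}$. Thus $1/2\leq K\leq2$ and $K-2\sigma_0u|u'|\geq(1-\sigma_0^2)m^2\geq1/2$.

Comparing $E$ with $\Omega\cup\{d>t\}$ gives
\[
P(E)\leq P(\Omega;\{d<t\})+\Hn(\{d=t\}\setminus\Omega)\qquad\text{for a.e. }t.
\]
We multiply by $-(u^2)'$ and integrate, obtaining
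\[
\int_{\partial\Omega}f^2\,dS\geq P(E)+m^2(P(\Omega)-P(E))-\int_{E\setminus\Omega}2f|\nabla f|\,dx.
\]
By the coarea formula, Theorem \ref{Th:hull}, and $K\geq1/2$,
\[
\int_EK(d)\,dx\leq n\omega_n\int_0^\rho K(t)(\rho-t)^{n-1}\,dt-\tfrac12(|B_\rho|-|E|).
\]
Inserting $f$ in the definition of $\St(\Omega)$ now gives
\begin{equation}\label{eq:apriori}
\tfrac12(|B_\rho|-|\Omega|)+\tfrac{\sigma_0}2(P(\Omega)-P(B_\rho))\leq P(B_\rho)\,\Phi(\rho),
\end{equation}
where $\Phi(\rho)=\int_0^\rho K(t)(1-t/\rho)^{n-1}\,dt-\sigma_0$. Both terms on the left are nonnegative.

Differentiation shows that $\frac1{2n}\leq\Phi'\leq\frac2n$. Since $U_0$ is the minimizer for $B_R$, we have $P(B_R)\Phi(R)\leq|B_{R-t_1}|$, and so $\Phi(R)\leq e^{-\sqrt n}R/n$. By \eqref{eq:const} and \eqref{eq:R}, $P(B_\rho)\leq P(\Omega)\leq2P(B_R)$. If $\rho\leq R$, then $\Phi(\rho)\geq0$ forces $R-\rho\leq2e^{-\sqrt n}R$. If $\rho\geq R$, then the left side of \eqref{eq:apriori} is at least $\frac12P(B_R)(\rho-R)$, and so $\rho-R\leq5e^{-\sqrt n}R/n$. Returning to \eqref{eq:apriori}, we find
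\[
|\Omega|\geq(1-Cne^{-\sqrt n})|B_R|,\qquad P(\Omega)\leq(1+Cne^{-\sqrt n})P(B_R).
\]
By Theorem \ref{Th:FMP}, after a translation we have $|\Omega\triangle B_R|\leq e^{-\sqrt n/3}|B_R|$.

{\bf Step 3: The Comparison Shell.} Put $\gamma=1/(5\sqrt n)$. Only countably many spheres meet $\partial\Omega$ in a set of positive area. Fix $r_0$ between $(1-\gamma/6)R$ and $(1-\gamma/8)R$ which is not the radius of any such sphere. For $|y|\leq\gamma R/8$, the barycenter of $(\Omega\cup(y+B_{r_0}))\cap(y+B_{2R})$ depends continuously on $y$ and has length at most $4e^{-\sqrt n/3}R$. By Brouwer's theorem it equals $y$ for some $y$. We move the origin to this point, so that
\begin{equation}\label{eq:center}
\int_{(\Omega\cup B_{r_0})\cap B_{2R}}x\,dx=0.
\end{equation}
Define $F=B_{r_0}\setminus\Omega$, and define $a$ and $b$ by
\[
|B_a|=|F|,\qquad|B_b|=|\Omega\cup B_{r_0}|.
\]
Then $|A(a,b)|=|\Omega|$. With $\varepsilon=e^{-\sqrt n/4}$, Step 2 gives
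\begin{equation}\label{eq:close}
|\Omega\triangle B_b|\leq\varepsilon|B_b|,\qquad P(\Omega)\leq(1+\varepsilon)P(B_b),\qquad\frac\gamma{10}\leq1-\frac{r_0}b\leq\frac\gamma5.
\end{equation}

Put $\sigma=\St(A(a,b))$. If $\sigma>\sigma_0$ we are done. We therefore assume $\sigma\leq\sigma_0$, and we will show that $\Omega=A(a,b)$.

Take $U$, $X$, and $c$ from Section \ref{Sub:radial}, and put $H=(n-1)/b$ and $p=X'(b)=1-\sigma^2-\sigma H$. We have $a^n\leq\varepsilon b^n$ by \eqref{eq:close}, and $c-a\leq2\sigma\leq2b/n$ by \eqref{eq:flux}. Hence $c\leq(1-\gamma)b$. Using \eqref{eq:flux} at $r=b$ gives
\begin{equation}\label{eq:p}
0<p\leq\frac1n+\Big(\frac cb\Big)^n\leq\frac2n,\qquad\sigma H=1-o(1),\qquad n\sigma\leq b\leq2n\sigma.
\end{equation}
Also by \eqref{eq:flux}, $X\geq\sigma/2$ on $[(1-\gamma/2)b,r_0]$, an interval of length at least $\gamma b/4$. Thus $\log U(r_0)\geq\gamma n\sigma^2/8$, whereas $\log U(a)\leq\sigma(c-a)\leq2\sigma^2$. It follows that
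\begin{equation}\label{eq:order}
U(r_0)\geq U(a).
\end{equation}

{\bf Step 4: Spherical Slices.} Put $\tau=\sqrt\varepsilon\,b$ and $W=A(b-\tau,b+\tau)$. The field $(1-|r-b|/\tau)_+\,x/r$ has divergence at most $2/\tau$ in absolute value, and the integral of its divergence over $B_b$ is $P(B_b)$. Hence $P(\Omega;W)\geq P(B_b)-2\varepsilon|B_b|/\tau$, and
\[
P(\Omega;\R^n\setminus W)\leq2\sqrt\varepsilon\,P(B_b).
\]
Let $D(s)=\Hn((\Omega\triangle B_b)\cap\partial B_s)$. For $s>b+\tau$, apply the divergence theorem to $x/r$ on $\Omega\setminus B_s$. For $r_0<s<b-\tau$, apply it to $x/s$ on $B_s\setminus\Omega$. For almost every such $s$ we get
\[
D(s)\leq3\sqrt\varepsilon\,P(B_b)\leq\omega_{n-1}\big(b/\sqrt{1+\gamma}\big)^{n-1}.
\]
Here we used $\omega_n\leq2\omega_{n-1}$ and $6ne^{-\sqrt n/8}\leq e^{-\sqrt n/10}$.

On $\partial\Omega$ write $\nu_r=\nu\cdot x/r$ and $\nu_T=\nu-\nu_rx/r$. By the coarea formula on $\partial\Omega$ and Lemma \ref{Lem:sphere}(a), every function $\phi(r)\geq0$ that vanishes on $B_{r_0}\cup W$ satisfies
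\begin{equation}\label{eq:slices}
\int_{\partial\Omega}\phi\,|\nu_T|\,dS\geq H\int_{\Omega\triangle B_b}\phi\,\kappa\,dx,\qquad\kappa(r)=\sqrt{1+\gamma-b^2/r^2}.
\end{equation}
Note that $\kappa\geq\sqrt{\gamma/2}$ for $r\geq r_0$.

{\bf Step 5: Calibration of the Outer Boundary.} Put $q=1-b/r$ for $r\geq b$, and $q=1-r/b$ for $r\leq b$. With $q_1=n^{-3/4}$, define
\[
\eta=\begin{cases}\min\{q,\,q^2/q_1\}&\text{if }r\geq b,\\ q^2/q_1+\mu q^3&\text{if }r_0\leq r\leq b,\end{cases}
\]
where $\mu$ is chosen so that $\eta=2$ at $r=r_0$. By \eqref{eq:close}, $0<\mu\leq Cn^{3/2}$. Put $\xi=1-\eta$ and $z=\sqrt{1-\xi^2}$. Let $f$ be the continuous radial function with
\[
f=1\ \text{ on }[0,c],\qquad f=U\ \text{ on }[c,b],\qquad f'=\sigma\xi f\ \text{ on }[b,\infty).
\]
Since $\sigma(b-r_0)\leq\delta$, we have $f^2\geq U(b)^2/2$ for $r\geq r_0$. For $O=\Omega$ or $O=B_b$, define
\[
I(O)=\int_{O\setminus B_{r_0}}(f'^2+f^2)\,dx-\sigma\int_{\partial O\setminus B_{r_0}}f^2\,dS.
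\]
Let $\mathcal G=f'^2+f^2-\sigma\dv(f^2\xi\,x/r)$. A computation gives
\begin{equation}\label{eq:G}
\frac{\mathcal G}{f^2}=p+\Big(\frac{f'}f-\sigma\xi\Big)^2+\sigma^2z^2-\sigma\xi'+\sigma H\Big(1-\frac{b\xi}r\Big).
\end{equation}
Define
\[
\Gamma=\operatorname{sign}(r-b)\,\frac{\mathcal G-pU(b)^2}{\sigma Hf^2},\qquad\ell=\Hn(\partial B_{r_0}\setminus\Omega).
\]
We apply the divergence theorem on $\Omega\setminus B_{r_0}$ and on $B_b\setminus B_{r_0}$. These sets have the same volume, and $\xi(b)=1$, $\xi(r_0)=-1$. Therefore
\begin{equation}\label{eq:calib}
I(\Omega)-I(B_b)+\sigma U(r_0)^2\ell=\sigma H\int_{(\Omega\triangle B_b)\setminus B_{r_0}}f^2\Gamma\,dx-\sigma\int_{\partial\Omega\setminus B_{r_0}}f^2(1-\xi\nu_r)\,dS.
\end{equation}
We claim that
\begin{equation}\label{eq:Gamma}
\Gamma\leq(1+o(1))\frac{|r-b|}b\ \text{ in }W,\qquad\Gamma\leq z\kappa-\frac\tau b\ \text{ outside }B_{r_0}\cup W.
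\end{equation}
Below, $\dot\eta$ denotes $d\eta/dq$, and we use \eqref{eq:p} throughout.

First say $r>b$. When $q\leq1/2$ we have $1-U(b)^2/f^2\leq2\sigma(r-b)\leq8n\sigma^2q$. Also $z^2\leq2q$. So \eqref{eq:G} gives
\[
\Gamma\leq1-(1-q)\xi+C\sigma^2q+\frac{\dot\eta}{n-1}+\frac Cn\chi_{\{q>1/2\}}.
\]
If $q\leq q_1$, then $\Gamma\leq(1+o(1))q+q^2/q_1\leq3q$, while
\[
z\kappa\geq\sqrt{\eta\gamma/2}\geq n^{1/8}q/4.
\]
Both parts of \eqref{eq:Gamma} follow in this range. If $q>q_1$, then $\xi=1-q=b/r$, so that $\Gamma\leq z^2+C\sigma^2q+C/n$ and $\kappa^2=z^2+\gamma$. Since $z^2\geq q$,
\[
z\kappa-z^2\geq\frac{\gamma z}{2z+\sqrt\gamma}\geq\frac13\min\{\gamma,\sqrt{\gamma q}\}\geq\frac13\max\{\gamma q,\,n^{-5/8}/3\}.
\]
By \eqref{eq:small} we have $\sigma^2\leq5\delta\gamma$. So \eqref{eq:Gamma} holds here too, provided $\delta$ is small enough.

Now say $r_0<r<b$. Then $U(b)^2/f^2-1\leq Cn\sigma^2q$, and \eqref{eq:G} gives
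\[
\Gamma\leq\frac q{1-q}-\eta+C\sigma^2q+\frac{\dot\eta}{n-1}.
\]
If $q\geq6/(n-1)$, the last term is at most $\eta/2$, because $\dot\eta\leq3\eta/q$. For smaller $q$ it is $o(1)q$. In either case $\Gamma\leq(1+o(1))q-\eta/2$. If $\eta\leq1$, then $z\kappa\geq\sqrt{\eta\gamma/2}\geq n^{1/8}q/4$ as before. If $\eta>1$, then $\Gamma\leq-1/4$. This completes the proof of \eqref{eq:Gamma}.

Define
\[
Q=\int_{\partial\Omega\cap W}(1-\nu_r)\,dS,\qquad L=\int_{(\Omega\triangle B_b)\cap W}|r-b|\,dx,\qquad M=|(\Omega\triangle B_b)\setminus(B_{r_0}\cup W)|.
\]
In $W$ we use $1-\xi\nu_r\geq\xi(1-\nu_r)$, together with $\xi=1-o(1)$ and $f=(1+o(1))U(b)$. Outside $W$ we use $1-\xi\nu_r\geq z|\nu_T|$ and \eqref{eq:slices} with $\phi=f^2z$. Then \eqref{eq:calib} and \eqref{eq:Gamma} give
\begin{equation}\label{eq:outer1}
I(\Omega)-I(B_b)+\sigma U(r_0)^2\ell\leq\sigma U(b)^2\Big((1+o(1))\frac n{b^2}L-(1-o(1))Q-\frac{n\tau}{3b^2}M\Big).
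\end{equation}

{\bf Step 6: The Thin Layer.} We next prove that
\begin{equation}\label{eq:window}
\frac n{b^2}L\leq\Big(\frac12+o(1)\Big)Q+o(1)\frac{n\tau}{b^2}M.
\end{equation}
Note that $\tau/b$ tends to $0$ faster than every negative power of $n$. For $\theta\in\Sph$ put
\[
\varphi(\theta)=\int_{b-\tau}^{b+\tau}(\chi_\Omega-\chi_{B_b})(s\theta)\,ds.
\]
Write $\varphi=\varphi_0+\varphi_1$, where $\varphi_0$ is the projection onto spherical harmonics of degree at most one. Unmarked norms are in $L^2(\Sph)$.

If $\chi_\Omega(s\theta)$ is nonincreasing for $|s-b|<\tau$, then $\int_{b-\tau}^{b+\tau}|s-b|\,|\chi_\Omega-\chi_{B_b}|(s\theta)\,ds=\varphi(\theta)^2/2$. On any other ray this integral is at most $\tau^2$. Almost every such ray enters $\Omega$ at a point of $W$ where $\nu_r<0$, so these directions have measure at most $(1+o(1))b^{1-n}Q$. Hence
\begin{equation}\label{eq:L}
L\leq(1+o(1))\Big(\tfrac12b^{n-1}\|\varphi\|^2+\tau^2Q\Big).
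\end{equation}

The equality $|\Omega\cup B_{r_0}|=|B_b|$ and the centering \eqref{eq:center} show that $|\int\varphi\,d\theta|$ and $|\int\varphi\,\theta\,d\theta|$ are at most $Cb^{1-n}(M+nL/b)$. Since $M\leq\varepsilon bP(B_b)$ and $L\leq2\tau^2P(B_b)$, we deduce
\begin{equation}\label{eq:low}
b^{n-1}\|\varphi_0\|^2\leq\frac{Cn}{P(B_b)}\Big(M+\frac{nL}b\Big)^2\leq o(1)(\tau M+L).
\end{equation}

To estimate $\varphi_1$, solve $-\Delta_{\mathbb S}\psi=\varphi_1$. Harmonics of degree at least two have eigenvalue at least $2n$, so $\|\nabla_{\mathbb S}\psi\|^2\leq\|\varphi_1\|^2/(2n)$. On $W$ consider the field
\[
Z(r\theta)=-\frac{2n}b\Big(\frac br\Big)^{n-2}\nabla_{\mathbb S}\psi(\theta).
\]
Since $|\varphi_1|\leq(n+2)\tau$, Lemma \ref{Lem:sphere}(b) gives $|Z|=o(1)$. The field is tangent to spheres, and $\frac12|\nu_T|^2\leq1-\nu_r$. The divergence theorem therefore gives
\[
2nb^{n-3}\|\varphi_1\|^2=\int_{\partial\Omega\cap W}Z\cdot\nu\,dS\leq Q+\frac12\int_{\partial\Omega\cap W}|Z|^2\,dS.
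\]
In the last integral write $1=\nu_r+(1-\nu_r)$. The radial field $(b/r)^{n-1}|\nabla_{\mathbb S}\psi|^2\theta$ is divergence free, so its flux through $\partial\Omega\cap W$ is at most $b^{n-1}\|\nabla_{\mathbb S}\psi\|^2$. Thus
\[
\frac12\int_{\partial\Omega\cap W}|Z|^2\,dS\leq(1+o(1))\,nb^{n-3}\|\varphi_1\|^2+o(1)Q.
\]
It follows that $nb^{n-3}\|\varphi_1\|^2\leq(1+o(1))Q$. Together with \eqref{eq:L} and \eqref{eq:low}, this proves \eqref{eq:window}.

Combining \eqref{eq:outer1} and \eqref{eq:window}, we obtain
\begin{equation}\label{eq:outer}
I(\Omega)+\sigma U(r_0)^2\ell\leq I(B_b).
\end{equation}
Equality forces $Q=M=L=0$, and hence $\Omega\cup B_{r_0}=B_b$ up to a null set.

{\bf Step 7: The Trial Function.} If $a>0$, then \eqref{eq:p} lets us apply Proposition \ref{Prop:hole} to $F$, and we call the resulting function $v$. If $a=0$, put $v=1$. Let $u=\max\{f,v\}$. By \eqref{eq:order}, $u=f$ outside $B_{r_0}$. Almost everywhere,
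\[
|\nabla u|^2+u^2\leq1+(f'^2+f^2-1)+(|\nabla v|^2+v^2-1),
\]
and both expressions in parentheses are nonnegative. Moreover,
\[
\int_{\partial\Omega\cap B_{r_0}}u^2\,dS\geq\int_{\partial^*F}v^2\,dS-U(a)^2\ell.
\]
Since $|\Omega\cap B_{r_0}|=|A(a,r_0)|$, Proposition \ref{Prop:hole} gives
\[
\int_{\Omega\cap B_{r_0}}(|\nabla u|^2+u^2)\,dx-\sigma\int_{\partial\Omega\cap B_{r_0}}u^2\,dS\leq\int_{A(c,r_0)}(U'^2+U^2)\,dx+\sigma U(a)^2\ell.
\]
Adding \eqref{eq:outer} and using \eqref{eq:order}, we arrive at
\[
\int_\Omega(|\nabla u|^2+u^2)\,dx-\sigma\int_{\partial\Omega}u^2\,dS\leq\int_{A(c,b)}(U'^2+U^2)\,dx-\sigma U(b)^2P(B_b)=0.
\]
The left side is nonnegative, because $\sigma\leq\St(\Omega)$. So equality holds in \eqref{eq:outer}, we have $\sigma=\St(\Omega)$, and $u$ is a minimizer for $\Omega$.

In particular $A(r_0,b)\subseteq\Omega$ and $\Delta u=u$ in $\Omega$. Since $u=U$ on $A(r_0,b)$, analyticity gives $u=U$ on the connected set $\Omega\setminus\{0\}$. The boundary condition then reads $X\nu_r=\sigma$ a.e.\ on $\partial\Omega\cap A(a,b)$. But $|X|<\sigma$ on $(a,b)$, so $\Omega$ has no perimeter inside $A(a,b)$. Hence $\Omega$ contains almost all of $A(a,b)$. Both are Lipschitz domains of the same volume, and so $\Omega=A(a,b)$.
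\end{proof}

It remains to compare shells with the ball.

\begin{proof}[Proof of Theorem \ref{Th:threshold}]
Write $\alpha=-\beta$. We say that a shell $A$ with $|A|=|B_1|$ \emph{wins} or \emph{ties} at $\beta$ if $\lambda_1(A;-\beta)-\lambda_1(B_1;-\beta)$ is positive or zero, respectively.

{\bf Step 1: A Shell Crosses the Ball at Most Once.} Suppose $A$ ties at $\beta$. After scaling we have $\St(A(a,b))=\St(B_R)=\sigma$. On each of the intervals $(a,c)$ and $(c,b)$, use $y=|X|\in(0,\sigma)$ as the variable, and put $N=r^{n-1}U^2y$. Since $(r^{n-1}UU')'=r^{n-1}U^2(1+y^2)$,
\[
\frac{d\log N}{dy}=\frac{1+y^2}{yX'},\qquad\frac1{N(\sigma)}\int U^2r^{n-1}\,dr=\frac1{1+\sigma^2}+\int_0^\sigma\frac{2y}{(1+y^2)^2}\frac{N(y)}{N(\sigma)}\,dy.
\]
The same formulas hold for the ball.

At a given value of $y$, the derivative $X'$ is strictly larger for the shell than for the ball. On $(a,c)$ this is clear from \eqref{eq:riccati}. On $(c,b)$ it holds because $X<X_0$, so that the shell reaches the value $y$ at a larger radius. Thus $N(y)/N(\sigma)$ is larger for the shell on both intervals. Now $n\omega_nN(\sigma)/\sigma$ is the integral of $U^2$ over the corresponding boundary sphere. So the ratio $\int U^2\,dx/\int U^2\,dS$ is strictly larger for the shell than for the ball.

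The $\beta$-derivative of $\lambda_1$ is minus the boundary integral of the squared eigenfunction divided by its volume integral. Hence the difference of the two eigenvalues has positive derivative at each of its zeros. We conclude that a shell which wins or ties at $\beta$ wins at every larger value.

{\bf Step 2: Location of the Crossing.} Say $0<\beta\leq2\log n$, and scale so that the ball has eigenvalue $-1$. It becomes $B_R$, where $\sigma=X_0(R)$ satisfies $\sigma R=\beta$ and $\sigma^2\leq\beta/n$. The shell becomes $A(a,b)$ with $b^n-a^n=R^n$. Put $\sigma'=\St(A(a,b))$, so that the shell wins or ties exactly when $\sigma'\geq\sigma$. In that case \eqref{eq:const} and \eqref{eq:R} imply
\begin{equation}\label{eq:asmall}
(a/R)^{n-1}\leq2\sigma^2.
\end{equation}
We assume \eqref{eq:asmall} from now on. Then $b=R(1+o(1)/n)$ and $(b-R)b^{n-1}=(1+o(1))a^n/n$. Also $\sigma'\leq R/n\leq2\sigma$.

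Let $U$ and $X$ belong to the shell. The Wronskian $r^{n-1}U_0U(X_0-X)$ is constant. Comparing its values at $a$ and $b$ shows that $\sigma'-\sigma$ has the same sign as $\Theta-1$, where
\[
\Theta=\frac{b^{n-1}U_0(b)U(b)(X_0(b)-\sigma)}{a^{n-1}U_0(a)U(a)(X_0(a)+\sigma)}.
\]
The positive function $Y=X_0-X$ satisfies $Y(a)\leq3\sigma$ and
\[
Y'=-\Big(X_0+X+\frac{n-1}r\Big)Y\leq-\frac Y{4\sigma}.
\]
Hence $\int_a^bY\,dr=o(1)$, which means that $U(b)/U(a)=(1+o(1))U_0(b)/U_0(a)$.

By \eqref{eq:flux}, $X_0(r)=(1+O(\sigma^2))r/n$ for $r\leq b$. So $\log U_0(r)=r^2/(2n)+o(1)$ there, and $R^2/n=\beta+o(1)$. For $R\leq r\leq b$, the second identity in \eqref{eq:ident} gives
\[
X_0'(r)=\frac{n-1}{r^{n-1}U_0(r)^2}\int_0^rt^{n-3}U_0(t)^2X_0(t)\,dt=\frac{1+o(1)}n.
\]
Indeed, the increasing function $U_0^2X_0$ varies by a factor $1+o(1)$ on $[(1-n^{-1/2})r,r]$, and this interval carries almost all of the weight $t^{n-3}$. Writing $s=a/\sqrt n$, we conclude that
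\begin{equation}\label{eq:Theta}
\Theta=(1+o(1))\frac{e^{\beta-s^2}}{n(1+\sqrt\beta/s)}.
\end{equation}

{\bf Step 3: Conclusion.} Let $\beta_n$ be the infimum of the values of $\beta$ at which some shell wins, and put $\beta^*=\log n+\frac12\log\log n+\frac12\log(2e)$. The function $e^{s^2}/s$ has minimum value $\sqrt{2e}$, attained only at $s=1/\sqrt2$. By \eqref{eq:Theta}, a shell can win or tie at $\beta\leq2\log n$ only if $e^\beta\geq(1-o(1))n\max\{1,\sqrt{2e\beta}\}$. This forces $\beta\geq\beta^*-o(1)$. Conversely, if $\beta-\beta^*$ is a fixed positive number and $n$ is large, then the shell with $s=1/\sqrt2$ satisfies \eqref{eq:asmall} and wins. Thus $\beta_n=\beta^*+o(1)$, and in particular $\beta_n<\delta\sqrt n$.

If $\beta<\beta_n$, then by Step 1 no shell wins or ties. Theorem \ref{Th:compare} now gives (1).

No shell wins at $\beta_n$, by continuity. Choose winning shells at parameters decreasing to $\beta_n$. By \eqref{eq:asmall} and \eqref{eq:Theta}, their inner radii stay in a compact subset of $(0,\infty)$, so a limiting shell ties at $\beta_n$. For any shell that ties, \eqref{eq:Theta} forces $s=1/\sqrt2+o(1)$, that is, $a/R=(1+o(1))/\sqrt{2\log n}$. With Theorem \ref{Th:compare}, this gives (2).

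If $\beta>\beta_n$, some shell wins by Step 1, so the ball is not a maximizer. The eigenvalue of a shell of volume $|B_1|$ is continuous in the inner radius $a>0$. It tends to $-\infty$ as $a\to\infty$, as we see by testing with constants. Its upper limit as $a\to0$ is at most the eigenvalue of the ball, as we see by testing with the radial extension of the ball's eigenfunction. So a best shell exists, and Theorem \ref{Th:compare} gives (3).
\end{proof}

\subsection*{Concluding Remarks} We have not computed $\delta$ or $n_0$, and we do not claim that the optimal shell is unique. The restriction $|\alpha|\leq\delta\sqrt n$ comes from the outer boundary. In Step 5 of the proof of Theorem \ref{Th:compare}, a radial trial function loses an amount of order $\sigma^2$ on long protrusions, and the isoperimetric gain $\gamma$ on their slices must pay for it. The estimate for holes in Proposition \ref{Prop:hole} holds for all $\sigma\leq1/8$, which corresponds to $|\alpha|$ of order $n$. To go further, one would need a trial function that follows the shape of the outer boundary.

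\end{document}
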